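# Saturated filters at the critical cofinality, weak covering and approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\lambda$ be the successor of a regular uncountable cardinal $\mu$. It is an old problem whether the club filter of $\lambda$, restricted to the points of cofinality $\mu$, can be $\lambda^+$-saturated. We prove that it is not saturated whenever $\lambda$ is a limit cardinal in an inner model with the $\mu$-cover and $\mu$-approximation properties. Hence no large cardinal can be turned into such a $\lambda$ by a strongly proper forcing, or by a Cohen real followed by a countably closed forcing.

Under covering alone, we show that the generic ultrapower cannot be a lift of an almost huge embedding. For singular $\mu$, a parallel argument gives weak square and a partial answer to a question of Rinot. The general problem remains open.

## §0. Introduction.

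Let $\lambda=\mu^+$, where $\mu$ is uncountable. We ask on which stationary sets the club filter $\mathcal D_\lambda$ can be $\lambda^+$-saturated.

By a theorem of Shelah [Sh], such a set concentrates on the critical cofinality $\mathrm{cf}(\mu)$. For singular $\mu$ of uncountable cofinality, Džamonja and Shelah [DS] showed that under weak reflection it cannot be the whole of $S^\lambda_{\mathrm{cf}(\mu)}$. Gitik and Shelah [GS] then proved this in ZFC for every singular $\mu$. They singled out the remaining case as Problem 1 of [GS]:

*Can $\mathcal D_{\mu^+}\restriction S^{\mu^+}_\mu$ be saturated for a regular uncountable $\mu$?*

For $\mu=\aleph_0$ the answer is yes, see [FMS]. For regular uncountable $\mu$, the standard constructions of saturated filters on $\mu^+$ follow Kunen [Ku]: a huge or almost huge cardinal is collapsed to $\mu^+$, and the embedding is lifted. In this way Woodin made the club filter saturated on *some* stationary subset of $S^{\mu^+}_\mu$, see [FK] and [Es]. It is natural to hope that a better iteration, or a forcing with side conditions, would reach the whole set.

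We do not settle the problem in ZFC. We prove that the answer is negative in a large class of models, whatever large cardinals are assumed.

The main result of the first section is 1.10. If the filter is saturated, then $\mu^+$ is a successor cardinal in every inner model with the $\mu$-cover and $\mu$-approximation properties. The forcing consequences are listed in 1.11. The main step is 1.6, where saturation is shown to imply a failure of weak covering between an inner model $W$ and its own image under the generic embedding. This step uses only covering, and it excludes lifts of almost huge embeddings (1.9). In 1.12 we show that if the inner model has a square sequence, then there is no saturated normal filter on $\mu^+$ at all.

In the second section $\mu$ is singular. Rinot asked whether the club filter can be saturated on a set which reflects stationarily often, see [Ri2, §4]. We show that no example comes from a lifted embedding, provided that the collapse has the cover property.

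Several of the ideas have predecessors. Bounding the order types of small unions of small sets, as in 1.5, goes back to Shelah, and is used against presaturation by Foreman and Magidor [FM]. The cover and approximation properties are due to Hamkins [Ha], and 1.7 is a standard fact about them. Viale and Weiß [VW] used these properties to limit the ways of forcing PFA. Cox and Eskew [CE] obtain weak square by moving clubs into a generic ultrapower, as we do in §2. What is added here is the comparison of $W$ with its image in 1.6, and its consequences.

**Notation 0.0** (0) For regular $\theta$, $S^\gamma_\theta$ is the set of ordinals below $\gamma$ of cofinality $\theta$. For stationary $T\subseteq\lambda$, $\mathcal D_\lambda\restriction T$ is the filter generated by the clubs and $T$. "Saturated", for a normal filter on $\lambda$, means $\lambda^+$-saturated.

(1) Inner models are models of ZFC. Cardinalities, cofinalities and successors are computed in $V$ unless a superscript says otherwise. We write $\gamma^{+W}$ for the least cardinal of $W$ above $\gamma$.

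(2) Let $\theta$ be regular and uncountable, and let $\alpha<\theta^+$. A *$\theta$-filtration* of $\alpha$ is a $\subseteq$-increasing continuous sequence $\bar x=\langle x_\xi:\xi<\theta\rangle$ of sets of size $<\theta$ with union $\alpha$. Any two $\theta$-filtrations of $\alpha$ agree on a club.

## §1. The successor of a regular cardinal.

Items 1.1–1.4 apply to any infinite $\mu$, with $\lambda=\mu^+$. From 1.5 to the end of the section, $\mu$ is regular and uncountable.

**Definition 1.1.** Let $W$ be an inner model and $\theta$ a regular uncountable cardinal.

(0) $W$ has the *$\theta$-cover property* if every set of ordinals of size $<\theta$ is contained in a member of $W$ of size $<\theta$.

(1) $W$ has the *$\theta$-approximation property* if a set of ordinals $A$ belongs to $W$ whenever $A\cap a\in W$ for all $a\in W$ of size $<\theta$.

For $a\in W$, we have $|a|<\theta$ iff $|a|^W<\theta$. By using an enumeration in $W$, we may apply the cover property to arbitrary subsets of $W$, and not only to sets of ordinals.

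We use the following standard facts. For (0) and (1) see [Fo]; (2) follows from [Sh, XIII 4.9].

**Fact 1.2.** Let $\mathcal D$ be a saturated normal filter on $\lambda$. Let $G$ be generic for the $\mathcal D$-positive sets, and let $j:V\to M$ be the generic ultrapower.

(0) $M$ is well founded and closed under $\lambda$-sequences in $V[G]$. The critical point of $j$ is $\lambda$, and $j(\lambda)=\lambda^+$. For $A\subseteq\lambda$ in $V$, we have $A\in G$ iff $\lambda\in j(A)$.

(1) The forcing is $\lambda^+$-cc. So it preserves cardinals and cofinalities $\ge\lambda^+$, and every club of $\lambda^+$ in $V[G]$ contains a club from $V$.

(2) $\mathrm{cf}^M(\lambda)=\mathrm{cf}(\mu)$. Hence $S^\lambda_{\mathrm{cf}(\mu)}\in\mathcal D$.

By (0), an ordinal of cofinality $\le\mu$ in $V$ has the same cofinality in $M$. For an inner model $W$, let $j(W)=\bigcup_\theta j(W\cap V_\theta)$.

**Definition 1.3.** In the setting of 1.2, $G$ *absorbs* $W$ if every bounded subset of $\lambda^+$ which belongs to $W$ also belongs to $j(W)$.

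For example, this holds if $j\restriction W$ is an almost huge embedding of $W$, or even a superstrong one.

**Observation 1.4.** Work in the setting of 1.2.

(0) If $\bar x$ is a $\lambda$-filtration of $\alpha<\lambda^+$, then $j(\bar x)_\lambda=j[\alpha]$.

(1) If $j[\alpha]\in j(W)$ for all $\alpha<\lambda^+$, *then* $G$ absorbs $W$.

(2) If $G$ absorbs $W$, *then* for every infinite $\gamma<\lambda^+$,
$$\gamma^{+W}\le\gamma^{+j(W)}\qquad\text{and}\qquad \mathrm{cf}^{j(W)}(\gamma)\le\mathrm{cf}^W(\gamma).$$

(3) For every $h:\lambda\to\lambda$ in $V$, there are $\alpha<\lambda^+$ and a $\lambda$-filtration $\bar x$ of $\alpha$ such that
$$\{\xi<\lambda:h(\xi)<\mathrm{otp}(x_\xi)\}\in\mathcal D.$$

**Proof.** (0) Each $x_\xi$ has size $<\lambda$, so $j(x_\xi)=j[x_\xi]$. Now use the continuity of $j(\bar x)$ at $\lambda$.

(1) Let $A\subseteq\alpha<\lambda^+$ be in $W$. Then $A$ is the image of $j(A)\cap j[\alpha]$ under the transitive collapse of $j[\alpha]$. Both $j(A)$ and $j[\alpha]$ are in $j(W)$.

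(2) Well orders of $\gamma$ and cofinal subsets of $\gamma$ are coded by bounded subsets of $\lambda^+$.

(3) It is forced that $j(h)(\lambda)<j(\lambda)=\lambda^+$. By the chain condition, there is a single $\alpha<\lambda^+$ such that $j(h)(\lambda)<\alpha$ is forced. Let $\bar x$ be a $\lambda$-filtration of $\alpha$. By (0), $\mathrm{otp}(j(\bar x)_\lambda)=\alpha$. So the displayed set is forced to be in $G$, and therefore it is in $\mathcal D$. $\bigstar_{1.4}$

From now on $\mu$ is regular and uncountable. Part (3) above gives *lower* bounds on order types in filtrations of length $\lambda$. One cardinal higher, $\mu$ is no longer the critical cofinality, and covering gives *upper* bounds.

**Lemma 1.5.** Suppose that $W$ has the $\lambda$-cover and the $\lambda^+$-cover properties. Let $\langle y_\gamma:\gamma<\lambda^+\rangle$ be a $\lambda^+$-filtration of some $\beta<\lambda^{++}$.

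*Then* there is a club $C_0\subseteq\lambda^+$ such that
$$\gamma\in C_0\cap S^{\lambda^+}_\mu\implies\mathrm{otp}(y_\gamma)<\gamma^{+W}.$$

**Proof.** For each $\eta<\lambda^+$, choose $c_\eta\in W$ with $y_\eta\subseteq c_\eta\subseteq\beta$ and $|c_\eta|^W<\lambda^+$. Let $C_0$ be the club of those limit $\gamma>\lambda$ such that $|c_\eta|^W<\gamma$ for all $\eta<\gamma$.

Fix $\gamma\in C_0$ of cofinality $\mu$, and a cofinal sequence $\langle\gamma_i:i<\mu\rangle$ in $\gamma$. By the $\lambda$-cover property there is $\mathcal C\in W$ such that $|\mathcal C|^W<\lambda$ and $c_{\gamma_i}\in\mathcal C$ for all $i<\mu$. Let
$$c=\bigcup\{d\in\mathcal C: d\subseteq\beta\ \&\ |d|^W<\gamma\}.$$
Then $c\in W$ and $|c|^W\le|\gamma|^W$, so $\mathrm{otp}(c)<\gamma^{+W}$. By continuity,
$$y_\gamma=\bigcup_{i<\mu}y_{\gamma_i}\subseteq c.$$
Hence $\mathrm{otp}(y_\gamma)<\gamma^{+W}$. $\bigstar_{1.5}$

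The generic embedding takes $\lambda$ to $\lambda^+$, which lets us compare the two bounds. We need the filter to be a restriction of the *club* filter, since the lower bound must hold on the image of a club.

**Theorem 1.6.** Suppose that $W$ has the $\lambda$-cover and the $\lambda^+$-cover properties, and that $\lambda$ is a limit cardinal in $W$. Suppose that $T\subseteq S^\lambda_\mu$ is stationary and $\mathcal D_\lambda\restriction T$ is saturated. Let $G$ and $j$ be as in 1.2 for this filter.

*Then* there is a club $C\subseteq\lambda^+$ in $V$ such that for every $\gamma\in C\cap j(T)$ whose cofinality in $V$ is $\mu$,
$$\gamma^{+j(W)}<\gamma^{+W}.$$

**Proof.** As $\lambda$ is a limit cardinal in $W$, setting $h(\xi)=\xi^{+W}$ defines a function from $\lambda$ to $\lambda$. By 1.4(3), there are $\alpha<\lambda^+$, a $\lambda$-filtration $\bar x$ of $\alpha$ and a club $E\subseteq\lambda$ such that
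$$\xi\in E\cap T\implies\xi^{+W}<\mathrm{otp}(x_\xi).$$
Write $j(\bar x)=\langle x^*_\gamma:\gamma<\lambda^+\rangle$. By elementarity,
$$\gamma\in j(E)\cap j(T)\implies\gamma^{+j(W)}<\mathrm{otp}(x^*_\gamma).\tag{a}$$

The ordinal $\beta=j(\alpha)$ is below $\lambda^{++}$.

[Why? In $M$ it has size at most $j(\lambda)=\lambda^+$, and $\lambda^{++}$ is still a cardinal in $V[G]$.]

So we can fix, *in $V$*, a $\lambda^+$-filtration $\langle y_\gamma:\gamma<\lambda^+\rangle$ of $\beta$. Let $C_0$ be the club which 1.5 gives for it.

In $V[G]$ the cardinal $\lambda^+$ is regular, and both $\bar y$ and $j(\bar x)$ are $\lambda^+$-filtrations of $\beta$. Hence they agree on a club of $V[G]$. Also $j(E)$ is a club of $\lambda^+$ in $V[G]$. By 1.2(1), there is a club $C\in V$ such that
$$C\subseteq C_0\cap j(E)\qquad\text{and}\qquad x^*_\gamma=y_\gamma\ \text{ for all }\gamma\in C.\tag{b}$$

Let $\gamma\in C\cap j(T)$ have cofinality $\mu$ in $V$. By (a), (b) and 1.5,
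$$\gamma^{+j(W)}<\mathrm{otp}(x^*_\gamma)=\mathrm{otp}(y_\gamma)<\gamma^{+W}.$$
$\bigstar_{1.6}$

We next show that approximation supplies the covering needed in 1.6, and forces the opposite inequality.

**Lemma 1.7.** Suppose that $W$ has the $\delta$-cover and $\delta$-approximation properties. *Then* $W$ has the $\nu^+$-cover property for every cardinal $\nu\ge\delta$.

**Proof.** We argue by induction on $\nu$. By the induction hypothesis and the $\delta$-cover property, every set of ordinals of size $<\nu$ is contained in a set of ordinals in $W$ of size $<\nu$. Let $A$ be a set of ordinals of size $\nu$. Write $A=\bigcup_{i<\mathrm{cf}(\nu)}A_i$, where $|A_i|<\nu$.

*Case 1.* $\mathrm{cf}(\nu)\ge\delta$.

By induction on $i<\mathrm{cf}(\nu)$, choose sets of ordinals $B_i\in W$ of size $<\nu$ with $B_i\supseteq A_i\cup\bigcup_{k<i}B_k$. Let $B=\bigcup_iB_i$. If $a\in W$ has size $<\delta$, then $a\cap B=a\cap B_i$ for some $i$, so $a\cap B\in W$. By approximation, $B\in W$.

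*Case 2.* $\mathrm{cf}(\nu)<\delta$.

Choose $B_i\in W$ of size $<\nu$ with $A_i\subseteq B_i$. Choose $\mathcal C\in W$ of size $<\delta$ with $B_i\in\mathcal C$ for all $i$. Let $B=\bigcup\{d\in\mathcal C:|d|^W<\nu\}$, which is in $W$.

In either case $A\subseteq B$ and $|B|\le\nu$. $\bigstar_{1.7}$

**Lemma 1.8.** Suppose that $W$ has the $\lambda$-cover property, and that $\bar x$ is a $\lambda$-filtration of $\alpha<\lambda^+$.

*Then* there is a club $E\subseteq\lambda$ such that $x_\xi\cap a\in W$ whenever $\xi\in E\cap S^\lambda_\mu$, $a\in W$ and $|a|<\mu$.

In particular, if $W$ also has the $\delta$-approximation property for some $\delta\le\mu$, then $x_\xi\in W$ for all $\xi\in E\cap S^\lambda_\mu$.

**Proof.** For $\eta<\lambda$, choose $c_\eta\in W$ of size $<\lambda$ with $x_\eta\subseteq c_\eta\subseteq\alpha$. Then choose $g(\eta)<\lambda$ with $c_\eta\subseteq x_{g(\eta)}$. Let $E$ be the club of limit ordinals closed under $g$.

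Let $\xi$ and $a$ be as in the statement. Since $\mathrm{cf}(\xi)=\mu>|a|$, there is $\eta<\xi$ with $a\cap x_\xi\subseteq x_\eta$. As $x_\eta\subseteq c_\eta\subseteq x_\xi$, we have $a\cap x_\xi=a\cap c_\eta\in W$. $\bigstar_{1.8}$

Before adding approximation, we record what any model with a saturated $\mathcal D_\lambda\restriction S^\lambda_\mu$ must look like.

**Corollary 1.9.** Suppose that $\mathcal D_\lambda\restriction S^\lambda_\mu$ is saturated. Let $W$ be an inner model with the $\lambda$-cover and $\lambda^+$-cover properties, in which $\lambda$ is a limit cardinal. *Then:*

(0) No generic $G$ absorbs $W$. In particular, $j$ does not lift an almost huge or superstrong embedding of $W$.

(1) There is $\alpha<\lambda^+$ such that, for any $\lambda$-filtration $\bar x$ of $\alpha$ and all but nonstationarily many $\xi\in S^\lambda_\mu$, the set $x_\xi$ is not in $W$, although $x_\xi\cap a\in W$ for every $a\in W$ of size $<\mu$.

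**Proof.** (0) Apply 1.6 with $T=S^\lambda_\mu$, and take $\gamma\in C$ of cofinality $\mu$ in $V$. Then $\mathrm{cf}^M(\gamma)=\mu$, so $\gamma\in j(T)$. Hence $\gamma^{+j(W)}<\gamma^{+W}$, and 1.4(2) applies.

(1) By (0) and 1.4(1), it is forced that $j[\gamma]\notin j(W)$ for some $\gamma<\lambda^+$. Note that $j[\gamma]=j[\alpha]\cap j(\gamma)$ for $\gamma\le\alpha$. So the chain condition gives one $\alpha<\lambda^+$ for which $j[\alpha]\notin j(W)$ is forced. By 1.4(0), the set $\{\xi\in S^\lambda_\mu:x_\xi\in W\}$ is forced to be outside $G$, so it is nonstationary. The last clause is 1.8. $\bigstar_{1.9}$

The covering hypotheses hold, for instance, if $V$ is an extension of $W$ by a $\lambda^+$-cc forcing which factors as a $\lambda$-cc forcing followed by one that adds no $\mu$-sequences of ordinals.

Our main theorem also locates the failure of saturation: it occurs on the ordinals which are singular in $W$.

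**Main Theorem 1.10.** Let $\mu$ be regular and uncountable, and let $\lambda=\mu^+$. Suppose that $\lambda$ is a limit cardinal in an inner model $W$ which has the $\delta$-cover and $\delta$-approximation properties for some regular uncountable $\delta\le\mu$.

*Then* $\mathcal D_\lambda\restriction S^\lambda_\mu$ is not $\lambda^+$-saturated.

Moreover, $\mathcal D_\lambda\restriction T$ is not $\lambda^+$-saturated for any stationary $T\subseteq S^\lambda_\mu$ which includes
$$Z=\{\xi\in S^\lambda_\mu:\xi\text{ is singular in }W\}.$$

**Proof.** It suffices to prove the second statement. Suppose that $\mathcal D_\lambda\restriction T$ is saturated, and let $G$, $j$ and $M$ be as in 1.2. By 1.7, $W$ has the $\lambda$-cover and $\lambda^+$-cover properties.

**Claim 1.10.a.** $G$ absorbs $W$.

**Proof of 1.10.a.** Let $\alpha<\lambda^+$, and let $\bar x$ be a $\lambda$-filtration of $\alpha$. Let $E$ be as in 1.8, so that $x_\xi\in W$ for all $\xi\in E\cap S^\lambda_\mu$. The set $E\cap S^\lambda_\mu$ is in $G$. Therefore $j[\alpha]=j(\bar x)_\lambda\in j(W)$. Now apply 1.4(1). $\bigstar_{1.10.a}$

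*Continuation of the proof of 1.10.* Let $C$ be the club given by 1.6. Working in $V$, choose $\gamma\in C$ above $\lambda$ with $\mathrm{cf}(\gamma)=\mu$. We check that $\gamma\in j(T)$.

[Why? By the $\lambda$-cover property, $\mathrm{cf}^W(\gamma)<\lambda<\gamma$. By the claim and 1.4(2), $\gamma$ is singular in $j(W)$. Also $\mathrm{cf}^M(\gamma)=\mu$. So $\gamma\in j(Z)\subseteq j(T)$.]

Thus 1.6 gives $\gamma^{+j(W)}<\gamma^{+W}$. But the claim and 1.4(2) give $\gamma^{+W}\le\gamma^{+j(W)}$. This is a contradiction. $\bigstar_{1.10}$

**Corollary 1.11.** Let $\lambda$ be a limit cardinal of $W$. Suppose that $V$ is a generic extension of $W$ by $\mathbb P$, and that in $V$ we have $\lambda=\mu^+$ with $\mu$ regular and uncountable. *Then* $\mathcal D_\lambda\restriction S^\lambda_\mu$ is not saturated in $V$ in each of the following cases.

(0) $\mathbb P$ adds a Cohen real and then forces with a countably closed, or $(\omega+1)$-strategically closed, forcing.

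(1) More generally, $\mathbb P=\mathbb R*\dot{\mathbb Q}$, where $\mathbb R$ is atomless, $|\mathbb R|\le\nu<\mu$ for an infinite cardinal $\nu$ of $W$, and $\dot{\mathbb Q}$ is forced to be $(\nu+1)$-strategically closed.

(2) $\mathbb P$ is strongly proper for a stationary set of countable models.

**Proof.** In case (1), $W$ has the $\nu^{+W}$-cover and $\nu^{+W}$-approximation properties, by [Ha, Lemma 13]; see also [Mi1]. Case (0) is the instance $\nu=\aleph_0$. In case (2), $W$ has the $\aleph_1$-cover and $\aleph_1$-approximation properties, see [Mi2]. Now apply 1.10. $\bigstar_{1.11}$

The usual large cardinals are unaffected by adding a Cohen real. So by (0), there is no theorem of the following form: "if $\lambda$ is a sufficiently large cardinal, then some countably closed forcing makes $\lambda=\aleph_2$ and makes $\mathcal D_{\aleph_2}\restriction S^{\aleph_2}_{\aleph_1}$ saturated". Such a theorem could be applied in a Cohen extension, contradicting 1.11.

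Finally, 1.8 also restricts the ground models over which *any* saturated filter can be obtained. The square principle below is, in effect, the one called $\square_{(\lambda,\lambda^+)}$ in [DS, 1.5]. It follows from global square.

**Theorem 1.12.** Let $\mu,\lambda,W$ be as in 1.10. Suppose that $W$ contains a sequence $\bar C$ which assigns to each limit ordinal $\beta\in(\lambda,\lambda^+)$ that is singular in $W$ a club $C_\beta\subseteq\beta$, such that

(i) $\mathrm{otp}(C_\beta)<\beta$;

(ii) if $\beta'\in(\lambda,\beta)$ is a limit point of $C_\beta$, then $C_{\beta'}$ is defined and equal to $C_\beta\cap\beta'$.

*Then* there is no saturated normal filter on $\lambda$.

**Proof.** By 1.2(2) and 1.4(3), it suffices to show the following. For every $\alpha<\lambda^+$ and every $\lambda$-filtration $\bar x$ of $\alpha$, we have $\mathrm{otp}(x_\xi)<\xi^{+W}$ for all but nonstationarily many $\xi\in S^\lambda_\mu$.

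Fix $\alpha$, $\bar x$ and a large regular $\chi$. By 1.7 and 1.8, for all but nonstationarily many $\xi\in S^\lambda_\mu$ we have $x_\xi\in W$, and there is $X\prec H(\chi)$ with
$$\alpha,\lambda,\bar C\in X,\qquad X\cap\lambda=\xi>\mu,\qquad X\cap\alpha=x_\xi.$$
Fix such $\xi$ and $X$. If $\beta<\alpha$ is a limit point of $x_\xi$ of countable cofinality, then $\beta\in X$.

[Why? Otherwise let $\beta'\le\alpha$ be the least ordinal of $X$ above $\beta$, so that $\sup(X\cap\beta')=\beta$. If $\mathrm{cf}(\beta')\le\mu$, then $X$ is cofinal in $\beta'$, which is false. So $\mathrm{cf}(\beta')=\lambda$. But then $\sup(X\cap\beta')$ has cofinality $\mathrm{cf}(\xi)=\mu>\aleph_0$.]

Let $\rho=\xi^{+W}$, so $\rho<\lambda$. Suppose that $\mathrm{otp}(x_\xi)\ge\rho$. Let $z\in W$ consist of the first $\rho$ elements of $x_\xi$, and let $\sigma=\sup(z)$. Then $\lambda<\sigma\le\alpha$ and $\mathrm{cf}^W(\sigma)=\rho<\sigma$, so $C_\sigma$ is defined.

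Let $B$ be the set of $\beta\in(\lambda,\sigma)$ which are limit points of both $z$ and $C_\sigma$, and have countable cofinality in $W$. Since $\rho$ is regular and uncountable in $W$, and $z,C_\sigma\in W$, the set $B$ is cofinal in $\sigma$ and has order type at least $\rho$. By the previous paragraph, $B\subseteq X$.

For $\beta\in B$, clause (ii) gives $\mathrm{otp}(C_\sigma\cap\beta)=\mathrm{otp}(C_\beta)\in X$. So $\beta\mapsto\mathrm{otp}(C_\beta)$ is a strictly increasing map from $B$ into $X\cap\mathrm{otp}(C_\sigma)$. By (i), the latter set is a proper initial segment of $z$, so its order type is $<\rho$. This is a contradiction. $\bigstar_{1.12}$

## §2. The successor of a singular cardinal.

In this section $\mu$ is singular and $\lambda=\mu^+$. By [GS], the club filter is not saturated on the whole critical cofinality, so the question is how large a saturated piece can be. A set $S\subseteq\lambda$ *reflects stationarily often* if $S\cap\gamma$ is stationary in $\gamma$ for stationarily many $\gamma$ of uncountable cofinality. We use the following form of Jensen's weak square.

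**Definition 2.0.** $\square^*_\mu$ says that there are clubs $C_\delta\subseteq\delta$, for limit $\delta<\lambda$, each of order type $\le\mu$, such that for every $\beta<\lambda$,
$$|\{C_\delta\cap\beta:\delta<\lambda\text{ is a limit ordinal}\}|\le\mu.$$

The arithmetic assumption in the next theorem holds if $\mathrm{cf}(\mu)=\aleph_0$, or if $\mu$ is a strong limit.

**Theorem 2.1.** Suppose that $\mu^{<\mathrm{cf}(\mu)}=\mu$, and that $\lambda$ is strongly inaccessible in an inner model $W$ with the $\lambda$-cover property. Suppose that there is a saturated normal filter on $\lambda$ for which some generic $G$ absorbs $W$.

*Then* $\square^*_\mu$ holds.

**Proof.** Let $j:V\to M$ be the ultrapower by $G$. Consider a limit $\gamma<\lambda^+$ with $\mathrm{cf}^M(\gamma)\ne\mathrm{cf}(\mu)$. Its cofinality in $V$ is not $\lambda$, by 1.2(2) and the closure of $M$. So $\mathrm{cf}(\gamma)<\lambda$, and then $\mathrm{cf}^W(\gamma)<\lambda$ by covering. By 1.4(2), $\mathrm{cf}^{j(W)}(\gamma)<\lambda$.

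Since $\lambda<j(\lambda)$, elementarity gives an ordinal $\nu<\lambda$ such that in $V$, for every limit $\delta<\lambda$,
$$\mathrm{cf}(\delta)\neq\mathrm{cf}(\mu)\implies\mathrm{cf}^W(\delta)<\nu.\tag{$*$}$$

For each limit $\rho<\nu$, fix a club $d_\rho\subseteq\rho$ of order type $\mathrm{cf}(\rho)$. We define $C_\delta$ by cases.

*Case 1.* $\rho=\mathrm{cf}^W(\delta)$ is below $\nu$.

Choose a club $e_\delta\subseteq\delta$ in $W$ of order type $\rho$, and let
$$C_\delta=\{\eta\in e_\delta:\mathrm{otp}(e_\delta\cap\eta)\in d_\rho\}.$$
This is a club of $\delta$ of order type $\mathrm{cf}(\rho)\le\mu$.

*Case 2.* Otherwise.

By $(*)$, $\mathrm{cf}(\delta)=\mathrm{cf}(\mu)$. Let $C_\delta$ be any club of $\delta$ of order type $\mathrm{cf}(\mu)$.

Fix $\beta<\lambda$. In Case 1, $C_\delta\cap\beta$ is determined by $\rho<\nu$ and by $e_\delta\cap\beta\in\mathcal P(\beta)^W$. As $\lambda$ is strongly inaccessible in $W$, there are at most $\mu$ possibilities. In Case 2, either $\delta\le\beta$, or $C_\delta\cap\beta$ is a subset of $\beta$ of size $<\mathrm{cf}(\mu)$. Again there are at most $\mu$ possibilities. $\bigstar_{2.1}$

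**Corollary 2.2.** Under the assumptions of 2.1, $\mathcal D_\lambda\restriction S$ is not saturated for any $S\subseteq\lambda$ which reflects stationarily often.

**Proof.** Rinot [Ri1] proved that this conclusion follows from $\square^*_\mu$. $\bigstar_{2.2}$

**Concluding Remarks 2.3.** (0) By 1.9, a positive solution of Problem 1 of [GS] which collapses a large cardinal of $W$ must take one of two forms. Either it violates the $\lambda$-cover or the $\lambda^+$-cover property, or it makes almost every set $x_\xi$ of 1.9(1) new, while all its small pieces are old. In the second case, by 1.6, $j(W)$ computes the successors of many ordinals of cofinality $\mu$ below those of $W$. We do not know whether either can be arranged.

(1) We do not know whether the Cohen real in 1.11(0) can be omitted. It is used only to obtain the approximation property.

(2) The proofs of 1.5 and 1.6 also work for $\mu=\aleph_0$. Uncountability of $\mu$ enters in 1.10, through approximation by sets of size $<\mu$. This is where the problem differs from its counterpart at $\aleph_1$.

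## REFERENCES

[CE] S. Cox and M. Eskew, Compactness versus hugeness at successor cardinals, arXiv:2009.14245.

[DS] M. Džamonja and S. Shelah, Saturated filters at successors of singulars, weak reflection and yet another weak club principle, *Annals of Pure and Applied Logic* (79) 289–316, 1996.

[Es] M. Eskew, Local saturation and square everywhere, arXiv:1901.02821.

[Fo] M. Foreman, Ideals and generic elementary embeddings, in *Handbook of Set Theory*, Springer, 2010.

[FK] M. Foreman and P. Komjáth, The club guessing ideal: commentary on a theorem of Gitik and Shelah, *Journal of Mathematical Logic* (5) 99–147, 2005.

[FM] M. Foreman and M. Magidor, Large cardinals and definable counterexamples to the continuum hypothesis, *Annals of Pure and Applied Logic* (76) 47–97, 1995.

[FMS] M. Foreman, M. Magidor and S. Shelah, Martin's maximum, saturated ideals and non-regular ultrafilters I, *Annals of Mathematics* (127) 1–47, 1988.

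[GS] M. Gitik and S. Shelah, Less saturated ideals, *Proceedings of the AMS* (125) 1523–1530, 1997.

[Ha] J. D. Hamkins, Extensions with the approximation and cover properties have no new large cardinals, *Fundamenta Mathematicae* (180) 257–277, 2003.

[Ku] K. Kunen, Saturated ideals, *Journal of Symbolic Logic* (43) 65–76, 1978.

[Mi1] W. J. Mitchell, On the Hamkins approximation property, *Annals of Pure and Applied Logic* (144) 126–129, 2006.

[Mi2] W. J. Mitchell, $I[\omega_2]$ can be the nonstationary ideal on $\mathrm{Cof}(\omega_1)$, *Transactions of the AMS* (361) 561–601, 2009.

[Ri1] A. Rinot, A relative of the approachability ideal, diamond and non-saturation, *Journal of Symbolic Logic* (75) 1035–1065, 2010.

[Ri2] A. Rinot, Jensen's diamond principle and its relatives, arXiv:0911.2151.

[Sh] S. Shelah, *Proper Forcing*, Lecture Notes in Mathematics (940), Springer, 1982.

[VW] M. Viale and C. Weiß, On the consistency strength of the proper forcing axiom, *Advances in Mathematics* (228) 2672–2687, 2011.
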